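\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}

\title[A short proof of Aug\'e's theorem]{A short proof of Aug\'e's theorem on wild operators, without separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aug\'e proved that every separable infinite-dimensional Banach space carries a compact perturbation of the identity under which each vector either escapes to infinity or is recurrent, with both behaviours occurring on sets with non-empty interior. We give a short proof that relies only on the Hahn--Banach theorem and treats real and complex scalars together. The operator is diagonal (block diagonal in the real case) with respect to an unbounded biorthogonal system, so both behaviours can be read from one formula for its powers. Separability is not used, which confirms a conjecture of Aug\'e.
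\end{abstract}

\maketitle

\section{Introduction}

For a bounded operator $R$ on a Banach space $X$ over $\K=\R$ or $\C$, put
\[
A_R=\{x:\lim_{t\to\infty}\|R^tx\|=\infty\},\qquad
B_R=\{x:\liminf_{t\to\infty}\|R^tx-x\|=0\}.
\]
These sets are disjoint. The operator is called \emph{wild} if they cover $X$ and both have non-empty interior.

\subsection*{Known results}
Pr\v{a}jitur\v{a} conjectured that $A_R$ is always empty or dense. H\'ajek and Smith \cite{HS} gave counterexamples on all spaces with a symmetric basis. Aug\'e then proved the following.

\begin{theorem}[{\cite[Theorem 1.1]{A}}]\label{thm:auge}
Every separable infinite-dimensional real or complex Banach space carries a wild operator $R=I+K$ with $K$ compact.
\end{theorem}

His $K$ is in fact nuclear. He extended the result to spaces with a complemented separable infinite-dimensional subspace, remarked that it holds for $\ell^\infty$, and conjectured that it holds for all infinite-dimensional Banach spaces \cite[Remark 3.8]{A}. His construction was generalized by Tapia-Garc\'ia \cite{T} (see the account in \cite[\S3.1]{SS}) and adapted to problems on recurrence in \cite{GLP,LM,SS}. The versions in \cite{GLP,LM,SS} assume separability and follow Aug\'e's scheme. His proof is the simplest one I know of in the literature.

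\subsection*{What is new}
We give a shorter, self-contained proof of a stronger statement.

\begin{theorem}\label{thm:main}
Let $X$ be any infinite-dimensional real or complex Banach space, and let $u,v\in X^*$. There is an operator $R$ on $X$ such that $R-I$ is nuclear, hence compact, and
\[
A_R=\{x:|u(x)|>|v(x)|\},\qquad B_R=\{x:|u(x)|\le|v(x)|\}.
\]
\end{theorem}

If $u$ and $v$ are linearly independent, the open sets $\{|u|>|v|\}$ and $\{|u|<|v|\}$ are non-empty, so $R$ is wild. Thus Theorem~\ref{thm:main} contains both Theorem~\ref{thm:auge} and Aug\'e's conjecture.

The underlying mechanism, in which a sequence of functionals drives periodic motions of increasing period, is due to H\'ajek and Smith. The use of roots of unity on a biorthogonal system, and of functionals with the dichotomy \eqref{eq:dich} below, is due to Aug\'e. The angles $2\pi/k!$ come from Edelstein's recurrent isometry with unbounded orbits \cite{E}.

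The main simplification is the following. Aug\'e builds a rotation $S$, adds a perturbation, and studies the two parts separately. We perturb the \emph{coordinate functionals} instead, in a way that preserves biorthogonality. In the complex case our operator is
\[
Rx=x+\sum_{k\ge1}(e^{2\pi i/k!}-1)\,\varphi_k(x)\,e_k,
\qquad\text{where }\varphi_j(e_k)=\delta_{jk},
\]
so its powers are immediate. (A coordinatewise form of the resulting identity \eqref{eq:power} is deduced from Aug\'e's formulas in \cite[\S3.1]{SS}, for another purpose.) The table lists what is removed.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{0.5\textwidth}|p{0.4\textwidth}}
In \cite{A} & Here\\ \hline
The Ovsepian--Pe\l czy\'nski theorem \cite{OP} and several density arguments
& The Hahn--Banach theorem; nothing has to be dense\\
The operator $S$, its rigidity, and the geometric sums in the powers of $R$ (Lemmas 3.4, 3.5, Fact 3.6)
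& The single formula \eqref{eq:power}\\
Covering numbers and rates of approximation (Section 2)
& Arbitrary finite nets, of any size\\
Periods adapted to the functionals
& The periods $k!$\\
A second construction for real spaces
& One proof for both fields
\end{tabular}
\end{center}

\section{Proof of Theorem \ref{thm:main}}

Since $|e^{2\pi is}-1|=2|\sin\pi s|$, we have
\begin{equation}\label{eq:sin}
|e^{2\pi is}-1|\le 2\pi s\quad(s\ge0),\qquad
|e^{2\pi is}-1|\ge 4s\quad(0\le s\le\tfrac12).
\end{equation}

\subsection*{Step 1: coordinates}
The subspace $Y=\ker u\cap\ker v$ is infinite-dimensional. Hence there are unit vectors $e_k\in Y$ and functionals $e_k^*\in X^*$ ($k\ge1$) with $e_j^*(e_k)=\delta_{jk}$ and $\|e_k^*\|\le3$.

This is Mazur's classical argument, which we recall. Suppose the pairs with $j<k$ are chosen, and let $E=\operatorname{span}\{e_j:j<k\}$. As $\dim E<\infty$, there are finitely many norm-one $g_l\in X^*$ with $\max_l|g_l(y)|\ge\|y\|/2$ on $E$. Take a unit vector $e_k\in Y$ annihilated by all the $g_l$ and by $e_1^*,\dots,e_{k-1}^*$. Then $\|e_k-y\|\ge\max(\|y\|/2,\,1-\|y\|)\ge1/3$ for $y\in E$, and the Hahn--Banach theorem gives $e_k^*$.

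Define $\K$-linear maps $J_k:\C\to Y$ and $Q_k:X\to\C$ by
\begin{align*}
J_kz&=ze_k, & Q_k&=e_k^* &&\text{if }\K=\C,\\
J_kz&=(\operatorname{Re}z)e_{2k-1}+(\operatorname{Im}z)e_{2k}, & Q_k&=e_{2k-1}^*+ie_{2k}^* &&\text{if }\K=\R.
\end{align*}
In both cases $\|J_k\|\le2$, $\|Q_k\|\le6$ and $Q_jJ_k=\delta_{jk}\,\mathrm{id}_{\C}$.

\subsection*{Step 2: perturbed coordinates}
For each $n\ge1$ choose a finite $1/n$-net $D_n$ in $\{z\in\K:|z|\le1\}$. List the functionals
\[
\sqrt n\,(u-zv)\qquad(n\ge1,\ z\in D_n)
\]
in order of increasing $n$ as $f_1,f_2,\dots$. The value $n_k$ of $n$ belonging to $f_k$ satisfies $n_k\le k$ and $n_k\to\infty$. Put
\[
\varphi_k=Q_k+kf_k,\qquad a_k(x)=|\varphi_k(x)|/k .
\]
Every $f_j$ vanishes on $Y$, so we still have $\varphi_jJ_k=\delta_{jk}\,\mathrm{id}_{\C}$. Also $a_k(x)\le C\sqrt k\,\|x\|$, where $C=6+\|u\|+\|v\|$. Finally,
\begin{equation}\label{eq:dich}
\begin{aligned}
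\lim_{k}a_k(x)&=\infty&&\text{if }|u(x)|>|v(x)|,\\
\liminf_{k}a_k(x)&=0&&\text{if }|u(x)|\le|v(x)|.
\end{aligned}
\end{equation}
Indeed, $a_k(x)$ differs from $|f_k(x)|$ by at most $6\|x\|/k$. In the first case, $|f_k(x)|\ge\sqrt{n_k}\,(|u(x)|-|v(x)|)\to\infty$. In the second case, $u(x)=wv(x)$ for some $w\in\K$ with $|w|\le1$. For every $n$, some $z\in D_n$ has $|w-z|\le1/n$, and then $\sqrt n\,|u(x)-zv(x)|\le|v(x)|/\sqrt n$.

\subsection*{Step 3: the operator}
Let $\lambda_k=e^{2\pi i/k!}$ and
\begin{equation}\label{eq:def}
Rx=x+\sum_{k\ge1}J_k\bigl((\lambda_k-1)\varphi_k(x)\bigr).
\end{equation}
The $k$th term is a sum of at most two rank-one operators, each of norm at most $|\lambda_k-1|\,\|\varphi_k\|\le2\pi Cb_k$, where $b_k=\sqrt k/(k-1)!$. Since $b_{k+1}\le b_k/2$ for $k\ge3$, the operator $R-I$ is well defined and nuclear.

Applying $\varphi_k$ to \eqref{eq:def} gives $\varphi_k(Rx)=\lambda_k\varphi_k(x)$. Therefore
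$R^{t+1}x-R^tx=\sum_kJ_k\bigl((\lambda_k^{t+1}-\lambda_k^t)\varphi_k(x)\bigr)$ for $t\ge0$, and by telescoping
\begin{equation}\label{eq:power}
R^tx-x=\sum_{k\ge1}J_k\bigl((\lambda_k^t-1)\varphi_k(x)\bigr).
\end{equation}

\subsection*{Step 4: escape}
Given $t\ge1$, let $k=k(t)$ be the integer with $(k-1)!<2t\le k!$. By \eqref{eq:sin}, $|\lambda_k^t-1|\ge4t/k!\ge2/k$. Applying $Q_k$ to \eqref{eq:power}, we get
\begin{equation}\label{eq:lower}
6\,\|R^tx-x\|\ge|\lambda_k^t-1|\,|\varphi_k(x)|\ge2a_k(x).
\end{equation}
Since $k(t)\to\infty$ as $t\to\infty$, \eqref{eq:dich} shows that $x\in A_R$ whenever $|u(x)|>|v(x)|$.

\subsection*{Step 5: return}
Let $t=(m-1)!$ with $m\ge2$. The terms of \eqref{eq:power} with $k<m$ vanish. By \eqref{eq:sin} and the bound $\sum_{k>m}b_k\le2b_{m+1}$,
\[
\|R^tx-x\|\le4\pi\sum_{k\ge m}\frac{(m-1)!}{(k-1)!}\,a_k(x)
\le4\pi a_m(x)+8\pi C\,\frac{\sqrt{m+1}}{m}\,\|x\|.
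\]
The last term tends to $0$ as $m\to\infty$, so \eqref{eq:dich} shows that $x\in B_R$ whenever $|u(x)|\le|v(x)|$. As $A_R$ and $B_R$ are disjoint, Theorem~\ref{thm:main} is proved.\qed

\section{Two complements}

This section is not needed for the theorem. It shows that two known refinements of Aug\'e's construction also follow from the short proof.

First, the sum in \eqref{eq:def} may start at any index $N$, because Steps 4 and 5 only concern large $k$ and $m$. So $R-I$ can be given arbitrarily small nuclear norm; compare \cite[Remark 3.7]{A}.

Second, the functionals of Step 2 may be replaced by any sequence with an infinite-dimensional common kernel.

\begin{proposition}\label{prop:gen}
Let $X$ be a real or complex Banach space, and let $f_1,f_2,\ldots\in X^*$ all vanish on an infinite-dimensional subspace $Y$. There is an operator $R$ with $R-I$ nuclear such that, for every $x\in X$,
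\[
\tfrac13\liminf_{k\to\infty}|f_k(x)|\le\liminf_{t\to\infty}\|R^tx-x\|\le4\pi\liminf_{k\to\infty}|f_k(x)|.
\]
In particular, $A_R=\{x:|f_k(x)|\to\infty\}$ and $B_R=\{x:\liminf|f_k(x)|=0\}$.
\end{proposition}

\begin{proof}
Take $J_k$ and $Q_k$ as in Step 1. Choose integers $q_k\ge2^k(6+\|f_{k+1}\|)$, and put $M_0=1$ and
\[
M_k=q_1\cdots q_k,\quad \lambda_k=e^{2\pi i/M_k},\quad
\varphi_k=Q_k+q_kf_k,\quad a_k(x)=|\varphi_k(x)|/q_k .
\]
Then $a_k(x)-|f_k(x)|\to0$, and $a_k(x)\le2^{1-k}q_{k-1}\|x\|$ for $k\ge2$. Hence $|\lambda_k-1|\,\|\varphi_k\|\le2\pi\,2^{1-k}$ for $k\ge2$. As in Step 3, formula \eqref{eq:def} defines a nuclear perturbation of $I$ that satisfies \eqref{eq:power}.

If $M_{k-1}<2t\le M_k$, then $|\lambda_k^t-1|\ge2/q_k$, so \eqref{eq:lower} holds. This gives the lower bound. For $t=M_{m-1}$, we get from \eqref{eq:sin} and \eqref{eq:power}
\[
\|R^tx-x\|\le4\pi\sum_{k\ge m}\frac{M_{m-1}}{M_{k-1}}\,a_k(x)
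\le4\pi a_m(x)+4\pi\,2^{1-m}\|x\|.
\]
This gives the upper bound.
\end{proof}

Take $f_k=g_k\circ P$, where $P$ is a bounded projection onto a subspace $V$ of infinite codimension and $g_k\in V^*$. Then Proposition~\ref{prop:gen} gives the theorem of Aug\'e and Tapia-Garc\'ia on asymptotically separated sets (\cite[Theorem 3.1]{T}, as stated in \cite[\S3.1]{SS}), without the separability assumption.

\end{document}
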